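\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Exact rates of convergence to stable laws for multidimensional stochastic recursions with regular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_n=M_nR_{n-1}+Q_n$ be a recursion in $\R^d$ with i.i.d.\ coefficients and tail index $\kappa\in(0,2)$, and suppose that some product of the matrices has a density component. Damek, Mentemeier, Mirek and Zienkiewicz obtained weak convergence of the normalized sums $R_1+\dots+R_n$ to a stable law. We show that, whenever the limit is nondegenerate, the convergence has a polynomial rate. This holds uniformly over convex sets, and in total variation if the chain is spread out. The rate is governed by the resonances of a transfer operator. In their absence, and given enough moments and smoothness, it is exactly $n^{-1}\log n$ for $\kappa<1$ and $n^{1-2/\kappa}$ for $\kappa>1$, with explicit correction terms, and it is $n^{-1+o(1)}$ for $\kappa=1$. We also give a necessary and sufficient condition for nondegeneracy, which corrects the earlier statement.
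\end{abstract}

\section{Introduction}

Take independent copies $(M_n,Q_n)_{n\ge1}$ of a random element $(M,Q)$ of $GL(d,\R)\times\R^d$, and put $\Pi_n=M_n\cdots M_1$. Under the moment conditions below, the limits
\[
\beta=\lim_{n\to\infty}n^{-1}\log\|\Pi_n\|\in[-\infty,\infty),\qquad
\rho(s)=\lim_{n\to\infty}(\E\|\Pi_n\|^s)^{1/n}
\]
exist, the first almost surely. If $\beta<0$, the random difference equation
\begin{equation}\label{RDE}
R_n=M_nR_{n-1}+Q_n,\qquad n\ge1,
\end{equation}
has a unique stationary law $\nu$. We write $R$ for a variable with this law, $R_n$ for the stationary chain, and $R_n^x$ for the chain started at $x$. Their sums over the times $1,\dots,n$ are $S_n$ and $S_n^x$.

Kesten \cite{Ke} discovered that $\nu$ has a power tail whose index $\kappa$ solves $\rho(\kappa)=1$. Stable limits for $S_n^x$ were found by Guivarc'h and Le Page \cite{GL08} for $d=1$, and by Buraczewski, Damek and Guivarc'h \cite{BDG} for similarities. Damek, Mentemeier, Mirek and Zienkiewicz \cite{DMMZ} treated matrices with a density component. Gao, Guivarc'h and Le Page \cite{GGL} treated strongly irreducible and proximal matrices. The limit theorems of these last two papers carry no error estimate, and we know of none in their setting.

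This article makes the theorem of \cite{DMMZ} quantitative and identifies the leading error. For $\kappa<1$ the answer differs from the one for independent summands, where sufficiently regular tails give an error $O(1/n)$, see \cite{CW}. The chain needs about $\log z/\rho'(\kappa)$ steps to reach a high level $z$ (compare \cite{CM}), and about $\log z/|\beta|$ steps to return. These delays produce a term of order $n^{-1}\log n$, which we compute.

Section \ref{s:prior} recalls the earlier results and Section \ref{s:res} states ours. Sections \ref{s:char} to \ref{s:nondeg} contain the proofs.

\section{Prior results}\label{s:prior}

The letter $x$ denotes a column vector, while $y,\xi,v$ denote rows, and $S$ is the unit sphere. Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] $\E\|M\|^{\kappa_0}+\E|Q|^{\kappa_0}<\infty$, $\beta<0$, and $\rho(\kappa)=1$, where $0<\kappa<\min(\kappa_0,2)$.
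\item[(H2)] For some $n_0$, the law of $\Pi_{n_0}$ dominates a positive multiple of Lebesgue measure on a ball in $GL(d,\R)$.
\item[(H3)] $\P(Mx+Q=x)<1$ for every $x\in\R^d$.
\end{itemize}

\begin{theorem}[Theorem 3.3 in \cite{DMMZ}]\label{old}
Assume (H2), (H3), $\beta<0$, and
\begin{itemize}
\item[(A4)] for each $v\in S$ and each nonempty open $U\subset S$, there is $n$ with $\P(v\Pi_n/|v\Pi_n|\in U)>0$;
\item[(A7)] $\E\inf_{v\in S}|vM|^{\kappa_0}\ge1$, $\E\|M\|^{\kappa_0}\log^+\|M\|<\infty$ and $0<\E|Q|^{\kappa_0}<\infty$.
\end{itemize}
Let $\kappa<2$, and let $Q$ be symmetric if $\kappa=1$. Then $n^{-1/\kappa}S_n^x$, suitably centered, converges in law to a $\kappa$-stable distribution.
\end{theorem}

These conditions come from \cite{Ke,AM}. It is further asserted in \cite{DMMZ} that the limit is fully nondegenerate if (A4) also holds for $M^\top$. We return to this in Remark \ref{counter}.

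\begin{remark}
For $d\ge2$ the assumptions of Theorem \ref{old} imply (H1). Only $\kappa<\kappa_0$ needs an argument. The function $\iota(A)=\inf_{v\in S}|vA|$ is supermultiplicative, and for fixed $v$ we have $|vA|>\iota(A)$ for Lebesgue-almost every $A$. Hence $\E|v\Pi_{n_0}|^{\kappa_0}>1$ on the compact set $S$, which gives $\rho(\kappa_0)>1$. We shall use neither (A4) nor any symmetry.
\end{remark}

In \cite{GGL}, for $d\ge2$, conditions (H2) and (A4) are replaced by strong irreducibility and proximality. All $\kappa>0$ are covered there without symmetry, assuming moments of order larger than $\kappa$ for $\|M\|$, $\|M^{-1}\|$ and $|Q|$.

Error terms have been studied for the tail of $\nu$ itself. For $d=1$ their link with the complex roots of $\E M^s=1$ goes back to \cite{CLNP} and \cite{Go}; see \cite{BDP} for rates in Kesten's renewal theorem. Section \ref{s:char} develops this idea for matrices.

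\section{Statement of results}\label{s:res}

Put $\kappa_1=\min(\kappa,1)$ and $\bar M=\E M$. Let $m=(I-\bar M)^{-1}\E Q$ if the expectations and the inverse exist, and $m=0$ otherwise. For $\kappa>1$ this is $\E R$, but we center by $m$ for $\kappa\le1$ as well. With $Z_n=\Pi_1+\dots+\Pi_n$ and $Z=\lim Z_n$, define
\[
Tf(y)=\E f(yM),\qquad \Psi f(\xi)=\E[f(\xi+\xi Z)-f(\xi Z)],
\]
\[
u(y)=\E e^{iy(R-m)}-1,\qquad \psi=\Psi u .
\]
Let $\mu_n$ be the law of $\Pi_n$ and $\mu_n^\perp$ its singular part. Since $\mu_{n+k}^\perp\le\mu_n^\perp*\mu_k^\perp$, we may set
\[
\rho^\perp(s)=\lim_{n\to\infty}\Big(\int\|A\|^s\mu_n^\perp(dA)\Big)^{1/n},\qquad
\sigma_*=\sup\{s\in[0,\kappa_0]:\rho^\perp(s)<1\}.
\]
Thus $\sigma_*=\kappa_0$ if some $\Pi_n$ has a density.

A complex number $s$ with $\kappa<\Re s<\sigma_*$ is a \emph{resonance} if $Tf=f$ for some continuous $f\ne0$ satisfying $f(ty)=t^sf(y)$ for $t>0$. A \emph{term of degree $s$} is a continuous function with
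\[
f(ty)=t^s\sum_{j=0}^{J}(\log t)^jf^{[j]}(y),\qquad t>0 .
\]
Its \emph{order} is the largest $j$ with $f^{[j]}\neq0$. That coefficient is homogeneous of degree $s$.

\begin{proposition}\label{p:exp}
Assume (H1) and (H2). Then $\sigma_*>\kappa$, and $\alpha=\rho'(\kappa)$ exists and is positive. For $\sigma<\sigma_*$ only finitely many resonances have $\Re s\le\sigma$. There are unique terms $\psi_s$ of degree $s$ such that, for $\kappa\le\sigma<\min(\sigma_*,\kappa+\kappa_1)$,
\[
\psi(\xi)=\sum_{\Re s\le\sigma}\psi_s(\xi)+o(|\xi|^\sigma),\qquad\xi\to0 .
\]
Here $s$ runs through $\kappa$, $2$ and the resonances. The leading term $C=\psi_\kappa$ satisfies
\begin{equation}\label{scal}
C(t\xi)=t^\kappa C(\xi)-i\,\xi b\;t\log t,
\end{equation}
where $b\in\R^d$ vanishes unless $\kappa=1$ and $1$ is an eigenvalue of $\bar M$.
\end{proposition}

We call a resonance \emph{active} if $\psi_s\neq0$. Fix $x$, and let $\zeta_n$ be the law of
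\[
n^{-1/\kappa}(S_n^x-nm)-b\log n .
\]

\begin{theorem}\label{t:lim}
Under (H1)--(H3), $\zeta_n$ converges weakly to the $\kappa$-stable law $\zeta$ with characteristic function $e^C$. We have $\Re C(\xi)=0$ if and only if $\xi=y-yM$ a.s.\ for some deterministic $y$. Hence $\zeta$ is fully nondegenerate, i.e.\ not carried by an affine hyperplane, if and only if
\begin{itemize}
\item[(H4)] there is no $y\ne0$ for which $yM$ is a.s.\ constant.
\end{itemize}
\end{theorem}

Condition (H4) is automatic if $n_0=1$. For total variation we use one more condition.
\begin{itemize}
\item[(S)] There are $N\ge1$ and an open ball $O$ with $\nu(O)>0$ such that the laws of $(R_N^x,S_N^x)$, $x\in O$, dominate a common positive multiple of Lebesgue measure on a ball in $\R^{2d}$.
\end{itemize}
For example, (S) holds with $N=2$ if $M,Q$ are independent and one of them has a density component bounded below on a ball. Indeed, locally uniformly in $x\neq0$, the same is then true of $R_1^x$, and hence of $(R_1^x,R_2^x)$.

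Let $\mathcal K$ be the class of convex Borel sets. \emph{If (S) holds, $\mathcal K$ may be taken to be the class of all Borel sets.} Put
\[
\Delta_n=\sup_{B\in\mathcal K}|\zeta_n(B)-\zeta(B)|,\qquad \sigma_0=\min(\sigma_*,2\kappa,2)>\kappa .
\]
The following is our main theorem.

\begin{theorem}\label{t:main}
Assume (H1)--(H4). Then $\Delta_n=O(n^{-\gamma})$ for some $\gamma>0$. More precisely:
\begin{enumerate}
\item[(i)] Suppose there are active resonances with $\Re s<\sigma_0$. Let $\sigma_1$ be their least real part, and $j$ the largest order of a term $\psi_s$ with $\Re s=\sigma_1$. Then
\[
\Delta_n\asymp n^{1-\sigma_1/\kappa}(\log n)^j .
\]
\item[(ii)] Otherwise $\Delta_n=O(n^{1-\sigma/\kappa})$ for every $\sigma<\sigma_0$.
\end{enumerate}
In case (ii), if moreover $\sigma_*>\min(2\kappa,2)$, the following hold.
\begin{enumerate}
\item[(a)] If $\kappa<1$ and no resonance has real part $2\kappa$, then $\frac n{\log n}(\zeta_n-\zeta)\to\Theta$ uniformly on $\mathcal K$. Here $\Theta\neq0$ is the finite signed measure with Fourier transform
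\[
\widehat\Theta=-\frac1\kappa\Big[\frac C\alpha+\Big(\frac1\alpha+\frac1{|\beta|}\Big)C^2\Big]e^C .
\]
\item[(b)] If $\kappa=1$, then $\Delta_n=n^{-1+o(1)}$.
\item[(c)] If $\kappa>1$ and no resonance has real part $2$, then $n^{2/\kappa-1}(\zeta_n-\zeta)\to\Theta\ne0$ uniformly on $\mathcal K$, where
\[
\widehat\Theta(\xi)=-\tfrac12\,\xi\Gamma\xi^\top e^{C(\xi)},\qquad
\Gamma=(I-\bar M)^{-1}(\Sigma-\bar M\Sigma\bar M^\top)(I-\bar M^\top)^{-1}.
\]
Here $\Sigma$ is the unique symmetric solution of $\Sigma=\E[M\Sigma M^\top]+\operatorname{Cov}(Mm+Q)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Gaussian matrices]
Let $d\ge2$, let $M$ have i.i.d.\ centered normal entries, and let $Q\not\equiv0$ be independent of $M$ with a third moment. Then (a), (b) or (c) applies for every $\kappa\in(0,2)$, in total variation.

Indeed, $vM$ is rotation invariant, so resonances solve $\E|vM|^s=1$. By the product formula for the Gamma function, $\E|vM|^s=e^{h(s)}$ with
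\[
h(s)=\sum_{a=d,d+2,\dots}\Big[\frac s\kappa\log\Big(1+\frac\kappa a\Big)-\log\Big(1+\frac sa\Big)\Big].
\]
Let $s=\sigma+i\tau$ with $\kappa<\sigma\le2$. If $\tau=0$, then $h(s)>0$. If $\tau\ge4$, every summand has negative real part, since $e^{2w}<(1+w)^2+4w^2$ for $w=\sigma/a\in(0,1]$. If $0<\tau<4$, then
\[
0<\Im h(s)\le\frac\tau d+\frac{\tau^3}3\sum_a(a+2)^{-3}<3 .
\]
So no resonance has $\Re s\le2$.
\end{remark}

\begin{remark}[There is no universal exponent]
Every $\sigma_1\in(\kappa,2\kappa_1)\setminus\{1\}$ occurs in (i). Take $d=1$, $Q=1$, and $|M|$ lognormal with $\E|M|^s=e^{s(s-\kappa)/10}$. Give $M$ an independent sign with mean $p=1/\E|M|^{\sigma_1}$. Resonances solve $\E|M|^s\in\{1,1/p\}$. For $\Re s\le2$, comparing moduli gives $|\Im s|\le2$, and comparing arguments then gives $s=\sigma_1$.

With $x^{\langle s\rangle}=|x|^s\operatorname{sgn}x$, we have for $0<\Re s<\kappa_1$
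\begin{align*}
(1-p\,\E|M|^s)\,\E R^{\langle s\rangle}&=\E[(MR+1)^{\langle s\rangle}-(MR)^{\langle s\rangle}],\\
\int_0^\infty\Im u(y)\,y^{-s-1}dy&=-\Gamma(-s)\sin(\pi s/2)\,\E(R-m)^{\langle s\rangle}.
\end{align*}
The first right-hand side is analytic for $0<\Re s<\kappa+1$ and positive for real $s$. The function $\E[(R-m)^{\langle s\rangle}-R^{\langle s\rangle}]$ is analytic there too. So the integral has a simple pole at $\sigma_1$, and the term of degree $\sigma_1$ in $u$ (see Proposition \ref{p:u}) is a nonzero multiple of $y^{\langle\sigma_1\rangle}$. This function is strictly increasing, so $\Psi$ does not annihilate it. Hence $\Delta_n\asymp n^{1-\sigma_1/\kappa}$.
\end{remark}

\begin{remark}
We do not determine the logarithmic factor when $\kappa=1$, nor the exact order in case (ii) when a resonance lies on the line $\Re s=2\kappa_1$. We do not know whether (S) can be omitted for total variation. The proofs use (H2), so they do not cover all the matrix laws of \cite{GGL}.
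\end{remark}

\section{On the characteristic function of the stationary law}\label{s:char}

Replace $R_n$ by $R_n-m$ and $Q$ by $Q+Mm-m$. Then $\E Q=0$ whenever the first moments exist and $I-\bar M$ is invertible, in particular if $\kappa>1$. Constants $c>0$ and $q\in(0,1)$ may change from line to line, and may depend on a fixed starting point.

The function $\log\rho$ is convex, and $\rho(s)\ge\E|\det M|^{s/d}>0$. Interchanging the infima over $n$ and $s$ of $(ns)^{-1}\log\E\|\Pi_n\|^s$ gives
\begin{equation}\label{beta}
s^{-1}\log\rho(s)\to\beta\qquad(s\downarrow0).
\end{equation}
So $\rho<1$ on $(0,\kappa)$. Consequently $R$, $R_n^x$, $Z$ and $Z_n$ have bounded moments of each order $s<\kappa$, and $\E\|Z-Z_n\|^s\le cq^n$.

A measure $K$ on matrices acts on functions by $Kf(y)=\int f(yA)K(dA)$. Its action on $s$-homogeneous functions gives an operator $K_s$ on $\mathcal C(S)$; we define $T_s$ likewise. Parts (a) and (c) of the next lemma have counterparts in \cite{AM,GL16}. We prove them under our assumptions.

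\begin{lemma}\label{l:mat}
Assume (H1) and (H2).
\begin{enumerate}
\item[(a)] For $0<s<\kappa_0$ there is a probability $\omega_s$ on $\{\|A\|=1\}$ such that $r_s(y)=\int|yA|^s\omega_s(dA)$ satisfies $Tr_s=\rho(s)r_s$ and $r_s(y)\asymp|y|^s$. In particular $\E|y\Pi_n|^s\asymp\rho(s)^n|y|^s$.
\item[(b)] We have $\sigma_*>\kappa$. Given $\sigma<\sigma_*$ and $\eta>0$, there is $N$ with $\mu_N=K+J$, where $K$ has a nonnegative density in $\mathcal C_c^\infty(GL(d,\R))$ and $\int\|A\|^a|J|(dA)\le\eta$ for $0\le a\le\sigma$.
\item[(c)] If $0<\Re s\le\kappa$ and $1$ is an eigenvalue of $T_s$, then $s=\kappa$. The even solutions of $T_\kappa f=f$ are the multiples of $r_\kappa$. The derivative $\alpha=\rho'(\kappa)$ exists and is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $f_z(y)=\sum_{n\ge0}z^n\E|y\Pi_n|^s$ satisfies $f_z=|y|^s+zTf_z$. Divide by $\sum z^n\E\|\Pi_n\|^s$, which tends to infinity as $z\uparrow1/\rho(s)$ by submultiplicativity. The quotients have the stated integral form, and weak compactness yields $r_s$ with $Tr_s=\rho(s)r_s$. The zero set of $r_s$ is a proper subspace. If it contained $y\neq0$, it would contain $y\Pi_{n_0}$ a.s., contrary to (H2).

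(b) By (H2), $\rho^\perp(0)<1$ and $\mu_{n_0}^\perp r_\kappa\le qr_\kappa$. Thus $\int\|A\|^\kappa\mu_n^\perp(dA)<1$ for some $n$, and this persists for slightly larger exponents. So $\sigma_*>\kappa$, and H\"older's inequality gives $\rho^\perp<1$ on $[0,\sigma_*)$. Now take $N$ large and approximate the density of $\mu_N-\mu_N^\perp$ in $L^1((1+\|A\|^\sigma)dA)$.

(c) The spectral radius of $T_s$ is at most $\rho(\Re s)$, so let $s=\kappa+i\tau$ and $Tf=f\ne0$. Choose $y$ maximizing $|f|/r_\kappa$. Equality holds in $|f(y)|\le\E|f(y\Pi_{n_0})|$. Hence $f(yA)$ is nonzero and has constant argument for $A$ in the ball of (H2). Dilating $A$ shows that $\tau=0$.

Now let $f$ be real and even. The sets where $f/r_\kappa$ is maximal, respectively minimal, are closed symmetric cones in $\R^d\setminus\{0\}$. They are invariant under the supports of all $\mu_n$, so they have interior points. The ball of (H2) contains a matrix with distinct eigenvalues whose arguments lie in $\pi\mathbb Q$. A power of it is diagonalizable over $\R$ and interior to the support of some $\mu_n$. That support therefore contains a matrix $A$ with a simple, real, strictly dominant eigenvalue. Iterating $A$ shows that both cones contain its dominant eigenvector. So $f/r_\kappa$ is constant.

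Finally, $T_\kappa$ is power bounded by (a). It is quasi-compact by (b), since $K_\kappa$ has a smooth kernel. On even functions, $1$ is thus an isolated simple eigenvalue. Its analytic continuation in $s$ equals $\rho(s)$ for real $s$ near $\kappa$, by (a). Convexity gives $\alpha>0$.
\end{proof}

The stationarity of $\nu$ can be written as
\begin{equation}\label{ren}
u=Tu+G,\qquad G(y)=\E\big[(e^{iyQ}-1)(1+u(yM))\big].
\end{equation}

\begin{lemma}\label{l:tail}
If $X$ is one of $|R|$, $|R_n^x|$, $\|Z\|$, $\|Z_n\|$, then $\P(X>z)\le cz^{-\kappa}$, uniformly in $n$. Consequently, for $0\le a<\kappa<p$ and $t>0$,
\begin{equation}\label{tail}
\E\min\{(tX)^a,(tX)^p\}\le ct^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\min(r_\kappa,r_{\kappa/2})$. Then $Tw\le\min(r_\kappa,\rho(\kappa/2)r_{\kappa/2})$, so $w-Tw\ge\mathbf 1_{\{|y|\ge z_0\}}$ for large $z_0$. Summing and rescaling gives
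\[
\sum_{n\ge0}\P(|y\Pi_n|\ge z)\le c(|y|/z)^\kappa .
\]
Take $\kappa<p<\min(2\kappa_1,\kappa_0)$. From $|\cos(a+h)-\cos a|\le c(|ah|^{p/2}+|h|^p)$ we get $|\Re G(y)|\le c\min(1,|y|^p)$. Since $u=\sum T^nG$, it follows that $|\Re u(y)|\le c|y|^\kappa$. This bounds the tail of $R$.

Next, $R_n^x=R_n-\Pi_n(R_0-x)$ is independent of $R_0$. If $\P(|R_0-x|\le z_1)\ge1/2$, then
\[
\tfrac12\P(|R_n^x|>2z)\le\P(|R|>z)+\P(z_1\|\Pi_n\|>z)\le cz^{-\kappa}.
\]
For $Z$ and $Z_n$, apply these two bounds to the pairs $(M^\top,M^\top v^\top)$, $v\in S$.
\end{proof}

Pointwise bounds on characteristic functions would not give sharp rates in total variation, so we use a stronger norm. For $t>0$ let $\A_t$ be the algebra of restrictions to $\{|\xi|\le t\}$ of Fourier transforms of finite complex measures, with
\[
\|f\|_t=\inf\{\|\mu\|_{\TV}:\widehat\mu(\xi)=f(\xi)\text{ for }|\xi|\le t\}.
\]
It is a Banach algebra. The norm dominates the supremum norm, increases with $t$, and satisfies $\|f\|_t=\|f(t\,\cdot)\|_1$. For $e_x(\xi)=e^{i\xi x}$, multiplication by a smooth cutoff shows that
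\begin{equation}\label{ex}
\|e_x\|_t=1,\qquad\|e_x-1\|_t\le c\min(1,t|x|).
\end{equation}

For $0<\theta\le\min(\sigma,1)$, let $\cE(\sigma,\theta)$ consist of the functions with $f(0)=0$ such that, for a least constant $[f]<\infty$ and all $d\times d$ matrices $A,B$,
\[
\|f(\cdot A)-f(\cdot B)\|_1\le[f]\,\|A-B\|^\theta(\|A\|+\|B\|)^{\sigma-\theta}.
\]
We need four properties of these classes.
\begin{itemize}
\item[(E1)] $[f(\cdot A)]\le\|A\|^\sigma[f]$. So measures with a finite moment of order $\sigma$ act on $\cE(\sigma,\theta)$.
\item[(E2)] The function $e_x$ minus the part of its Taylor series of degree less than $\sigma$ has $[\,\cdot\,]\le c|x|^\sigma$. This follows from \eqref{ex} and Taylor's formula in $\A_1$.
\item[(E3)] If $\sigma>\theta$ and $|\partial^kf(y)|\le c_k|y|^{\sigma-|k|}$ for all multi-indices $k$, then $f\in\cE(\sigma,\theta)$. Indeed, write $f=\sum_{j\in\mathbb Z}2^{j\sigma}f_j(2^{-j}\cdot)$ with $f_j$ bounded in $\mathcal C_c^\infty$ of an annulus. Fourier inversion and \eqref{ex} bound the increment of the $j$th summand by $c2^{j(\sigma-\theta)}\|A-B\|^\theta$. That increment vanishes unless $2^j\le c(\|A\|+\|B\|)$.
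\item[(E4)] $\|f(\cdot(I+Z))-f(\cdot Z)\|_t\le[f]\,t^\sigma(1+2\|Z\|)^{\sigma-\theta}$. Hence $\|\Psi f\|_t\le ct^\sigma$ if $\sigma-\theta<\kappa$.
\end{itemize}
By (E2) and \eqref{tail},
\begin{equation}\label{ureg}
\begin{gathered}
u\in\cE(\theta,\theta)\ \text{ for }\theta<\kappa_1,\qquad u\in\cE(\kappa,\kappa)\ \text{ if }\kappa<1,\\
u\in\cE(a,1)\ \text{ if }1\le a<\kappa .
\end{gathered}
\end{equation}

\begin{proposition}\label{p:u}
Let $\kappa<\sigma<\min(\sigma_*,\kappa+1)$ be neither an integer nor the real part of a resonance. Let $\theta=\kappa$ if $\kappa<1$, and let $\theta<1$ be close to $1$ otherwise. Then
\[
u=\sum_{\Re s<\sigma}u_s+f_\sigma,\qquad f_\sigma\in\cE(\sigma,\theta),
\]
where $s$ runs through $\kappa$, $2$ and finitely many resonances. Each $u_s$ is a term of degree $s$. It belongs to $\cE(\Re s-\eps,\theta')+\cE(\Re s+\eps,\theta')$ for all $\theta'<\kappa_1$ and all small $\eps>0$.
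\end{proposition}

\begin{proof}
Let $p=\sum_{1\le k<\sigma}p_k$, where $p_k(y)=\E(iyQ)^k/k!$. We first show that
\begin{equation}\label{G}
G-p\in\cE(\sigma,\theta).
\end{equation}
By (E2) it suffices to treat $\E[(e_Q-1)u(\cdot M)]$. Write $h=\|A-B\|$, $r=\|A\|+\|B\|$ and $w=1+\|M\|+|Q|$. Both factors are bounded in $\A_1$, so the increment of their product is at most $c(hw)^\theta$. By \eqref{ureg}, $u\in\cE(a,\theta)$ for some $a\ge\sigma-1$. So the increment is also at most $c(hw)^\theta(rw)^{a+1-\theta}$. Together these give the bound $cw^\sigma h^\theta r^{\sigma-\theta}$, and $\E w^\sigma<\infty$. This proves \eqref{G}.

Let $\tilde f(s)(v)=\int_0^\infty f(tv)t^{-s-1}dt$. For $0<\Re s<\kappa_1$, equation \eqref{ren} gives $(I-T_s)\tilde u(s)=\tilde G(s)$. We may apply \eqref{G} with a slightly larger $\sigma$, and $G$ is bounded. So $\tilde G$ extends meromorphically across $\Re s=\sigma$, with poles only at the integers $k$ with $p_k\ne0$. It is bounded for large $|\Im s|$ in each strip $\eps\le\Re s\le\sigma$.

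Write $\mu_N=K+J$ as in Lemma \ref{l:mat}(b), with $\eta=1/2$. The image of $K$ under $A\mapsto vA$ has a density which is jointly smooth in $v\in S$ and its argument, and is supported in a fixed annulus. Radial integration by parts gives
\[
\|K_s\|_{\mathcal C(S)\to\mathcal C^k(S)}\le c_k(1+|\Im s|)^{-k}\quad\text{for every }k .
\]
So in our strip $I-T_s^N=I-J_s-K_s$ is a compact perturbation of an invertible operator, with uniformly bounded inverse for large $|\Im s|$. By the analytic Fredholm theorem it is invertible outside a finite set. Hence $(I-T_s)^{-1}=\sum_{k<N}T_s^k(I-T_s^N)^{-1}$ is meromorphic. At a pole, the leading Laurent coefficient maps into $\ker(I-T_s)$. By Lemma \ref{l:mat}(c), each pole is $\kappa$ or a resonance.

Now move the contour in
\[
Ku(y)=\frac1{2\pi i}\int_{\Re s=\eps}|y|^s\,K_s\tilde u(s)(y/|y|)\,ds
\]
to $\Re s=\sigma$. The residues are terms which are smooth off the origin. The remaining integral satisfies the hypothesis of (E3). Iterating \eqref{ren} and inverting $I-J$ on bounded functions gives
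\[
u=\Big(\sum_{j\ge0}J^j\Big)\Big(Ku+\sum_{k<N}T^kp+\sum_{k<N}T^k(G-p)\Big).
\]
The measure $\sum J^j$ has finite moments of all orders in $[0,\sigma]$. It therefore preserves terms of degree $s$ with $0<\Re s<\sigma$, and by (E1) it preserves the classes $\cE$. A smooth term, split by a cutoff at $|y|=1$, lies in the stated sum of two classes by (E3).

It remains to exclude the degree $1$ when $\sigma>1$ and $1$ is neither $\kappa$ nor a resonance. Then $T$ fixes no nonzero linear function, so $I-\bar M$ is invertible. Hence $\E Q=0$ and $p_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
Terms are determined by their behaviour at $0$, because a nonzero trigonometric polynomial in $\log t$ does not tend to zero. This gives uniqueness. It also gives, by \eqref{ren},
\begin{equation}\label{us}
u_s=Tu_s+p_s,\qquad\text{with }p_s=0\text{ for }s\notin\{1,2\}.
\end{equation}
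The map $\Psi$ commutes with dilations. By (E4), for $\Re s<\kappa+\kappa_1$ the function $\psi_s=\Psi u_s$ is a term of degree $s$ with coefficients in every $\A_t$. Applying Proposition \ref{p:u} with an exponent slightly above $\sigma$, we obtain $\eta>0$ such that
\begin{equation}\label{psi}
\Big\|\psi-\sum_{\Re s\le\sigma}\psi_s\Big\|_t\le ct^{\sigma+\eta}\qquad\big(\kappa\le\sigma<\min(\sigma_*,\kappa+\kappa_1)\big).
\end{equation}

For $\kappa\neq1$, \eqref{tail} gives $|u(y)|\le c|y|^\kappa$, so $u_\kappa$ is homogeneous. For $\kappa=1$ it gives
\[
u(ty)=ity\,\E[R;|R|\le1/t]+O(t),
\]
and the truncated mean is $O(\log(1/t))$. So $u_1(ty)=tu_1(y)-i\,yb\;t\log t$ for some $b\in\R^d$, and $b=\bar Mb$ by \eqref{us}. Since $\Psi$ fixes linear functions, \eqref{scal} follows. The remaining assertions were obtained in Lemma \ref{l:mat} and in the Fredholm argument above, which works for every $\sigma<\sigma_*$.
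\end{proof}

\begin{lemma}\label{l:edge}
In case (a) of Theorem \ref{t:main}, $\|\psi-C\|_t\le ct^{2\kappa}$. In case (c), $\psi_2(\xi)=-\frac12\xi\Gamma\xi^\top$ and $\Gamma\ne0$.
\end{lemma}

\begin{proof}
In case (a) the remainders $f_{2\kappa-\eps}$ and $f_{2\kappa+\eps}$ coincide for small $\eps$. With $X=1+2\|Z\|$, (E4) and \eqref{tail} give
\[
\|\psi-C\|_t\le ct^\kappa\,\E\min\{(tX)^{\kappa-\eps},(tX)^{\kappa+\eps}\}\le ct^{2\kappa}.
\]
In case (c), $I-T_2$ is injective, hence bijective on quadratic forms. So \eqref{us} forces $u_2(y)=-\frac12y\Sigma y^\top$. Using $I+\E Z=(I-\bar M)^{-1}$, we obtain the formula for $\Psi u_2$. By (H3), $\Sigma\ne0$. The spectral radius of $\bar M$ is at most $\rho(1)<1$, so $\Sigma\ne\bar M\Sigma\bar M^\top$.
\end{proof}

\section{Rates of convergence to stable laws}\label{s:rate}

We use Fourier operators as in \cite{GL08,BDG,DMMZ}, on weighted H\"older spaces like those of \cite{HH}. Here the functions take values in $\A_t$, so all frequencies are treated at once. Put
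\[
F_n(x)=\E e_{S_n^x},\qquad a_n=\E e_{S_n}=\nu(F_n).
\]

\begin{lemma}\label{l:gap}
There are $t_0>0$ and $\lambda,g(x)\in\A_{t_0}$ such that
\[
\|F_n(x)-\lambda^ng(x)\|_{t_0}+\|a_{n+1}-\lambda a_n\|_{t_0}\le cq^n .
\]
\end{lemma}

\begin{proof}
Let $0<2\eps<\kappa_1$ and $V(x)=1+|x|^\eps$. Define the norm of $f:\R^d\to\A_t$ as the least $c$ with
\[
\|f(x)\|_t\le cV(x),\qquad\|f(x)-f(x')\|_t\le c|x-x'|^\eps(V(x)+V(x')).
\]
Let $Pf(x)=\E[e_{R_1^x}f(R_1^x)]$, so that $P^nf(x)=\E[e_{S_n^x}f(R_n^x)]$. Put $\eta=q^n+nt^\eps$. For $f$ of norm one,
\[
P^nf(x)-\nu(f)=\E[(e_{S_n^x}-1)f(R_n^x)]+\E[f(R_n^x)-f(R_n)].
\]
By the Cauchy--Schwarz inequality, its norm in $\A_t$ is at most
\begin{multline*}
c\,\big\|\min\{1,(t|S_n^x|)^\eps+|\Pi_n(x-R_0)|^\eps\}\big\|_{L^2}\,\big\|V(R_n^x)+V(R_n)\big\|_{L^2}\\
\le c\min\{1,\eta V(x)\}(1+q^nV(x))\le c\eta V(x).
\end{multline*}
Since $S_n^x-S_n^{x'}=Z_n(x-x')$, the same inequality gives
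\[
\|P^nf(x)-P^nf(x')\|_t\le c(t^\eps+q^n)|x-x'|^\eps(V(x)+V(x')).
\]
The constants here do not depend on $x,x',n,t$. Thus $\|P^n-\nu\|\le c\eta$, where $\nu$ stands for the projection $f\mapsto\nu(f)$ onto constants.

Choose $N$ large and then $t=t_0$ small. The spectrum of $P^N$ lies in small discs about $0$ and $1$, and the Riesz projection $\pi$ of the second disc is close to $\nu$. Therefore $\nu$ is injective on the range of $\pi$, and $\nu(g)$ is invertible for $g=\pi1$. The projection $\pi$ commutes with $P$ and with multiplication by $\A_{t_0}$. With $\lambda=\nu(Pg)/\nu(g)$, the function $Pg-\lambda g$ lies in the range of $\pi$ and is annihilated by $\nu$. So $Pg=\lambda g$, and $F_n=P^n1=\lambda^ng+O(q^n)$.
\end{proof}

In the next lemmas $t\to0$, and error terms are measured in $\A_t$ unless stated otherwise. We put
\[
\ell=\log(1/t),\qquad L=\lceil c_0\ell\rceil,
\]
with $c_0$ so large that $c_0>2/\alpha+1/|\beta|+1$ and the errors $q^L$ below are $O(t^4)$. Since $S_k=Z_kR_0+S_k^0$, stationarity gives
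\begin{equation}\label{inc}
a_{k+1}-a_k=\E[(e_{R_0}-1)e_{S_k}]=\E[D_k\,e_{S_k^0}],\qquad D_k=u(\cdot(I+Z_k))-u(\cdot Z_k).
\end{equation}
Define $D_\infty$ with $Z$ in place of $Z_k$, so that $\E D_\infty=\psi$. By \eqref{ureg},
\begin{equation}\label{D}
\|D_k\|_t\le ct^\theta,\qquad\|D_k-D_j\|_t\le ct^\theta\min(1,\|Z_k-Z_j\|)^\theta
\end{equation}
for $\theta<\kappa_1$, and also for $\theta=\kappa$ if $\kappa<1$.

\begin{lemma}\label{l:rough}
For every $\eps>0$, $\log\lambda=\psi+O(t^{\kappa+\kappa_1-\eps})$ and $\log g(x)=O(t^{\kappa_1-\eps})$.
\end{lemma}

\begin{proof}
For $\theta<\kappa_1$ we have $\E\|e_{S_L^x}-1\|_t\le cLt^\theta$, and likewise for $S_L$. If $\kappa\le1$, \eqref{D} then bounds $\E\|D_L(e_{S_L^0}-1)\|_t$ by $cLt^{2\theta}$. If $1<a<\kappa$, \eqref{ureg} and H\"older's inequality bound it by
\[
ct^{a+1}\,\E\big[(1+\|Z_L\|)^{a-1}|S_L^0|\big]\le cLt^{a+1}.
\]
Moreover $\E D_L=\psi+O(t^4)$ and $\psi=O(t^{\kappa-\eps})$. Insert these estimates and \eqref{inc} into
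\begin{equation}\label{ratio}
\lambda-1=\frac{a_{L+1}-a_L}{a_L}+O(t^4),\qquad g(x)=\lambda^{-L}F_L(x)+O(t^4),
\end{equation}
which follow from Lemma \ref{l:gap}.
\end{proof}

The next lemma accounts for the time needed to reach the level $1/t$.

\begin{lemma}\label{l:start}
If $\kappa<1$, then uniformly for $2\ell/\alpha\le k\le L$,
\[
a_k=1+k\psi+o(\ell t^\kappa),\qquad F_k(x)=1+(k-\ell/\alpha)\psi+o(\ell t^\kappa).
\]
Moreover $\log g(x)=-\ell C/\alpha+o(\ell t^\kappa)$. If $\kappa=1$, the three relations hold for the real parts, uniformly on $\{|\xi|\le t\}$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and let $k_\pm=\lfloor(1\pm\delta)\ell/\alpha\rfloor$. Write
\[
S_k^x=\sum_{k_+<j\le k}R_j+X_1+X_2,
\]
where
\[
X_1=\sum_{j\le k_-}R_j^x+\sum_{k_+<j\le k}(R_j^x-R_j),\qquad X_2=\sum_{k_-<j\le k_+}R_j^x .
\]
Recall that $\log\rho(s)\sim\alpha(s-\kappa)$ as $s\to\kappa$. For $s$ slightly above $\kappa$ and $j\le k_-$, this gives $\E(t|R_j^x|)^s\le ct^sj^2\rho(s)^j\le ct^{\kappa+\eta}$ with some $\eta>0$. For $s$ slightly below $\kappa$ and $j>k_+$, it gives $\E(t|R_j^x-R_j|)^s\le ct^s\rho(s)^j\le ct^{\kappa+\eta}$. There are $O(\ell)$ summands, so
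\[
\E\min(1,t|X_1|)^p=o(t^\kappa)\qquad\text{for every }p>\kappa .
\]

Let $\kappa<1$. By \eqref{tail}, $\E\min(1,t|X_2|)\le c\delta\ell t^\kappa$, so $F_k(x)=a_{k-k_+}+O(\delta\ell t^\kappa)$. By \eqref{inc} and \eqref{D}, $a_{j+1}-a_j=\psi+O(t^\kappa q^j+jt^{2\kappa})$. Hence $a_j=1+j\psi+O(t^\kappa)$ for all $j\le L$. As $\delta$ is arbitrary, the first two relations follow.

Let $\kappa=1$, and put $w_j=\min(1,t|R_j^x|)$. Given the first $j$ steps, the mean of $w_{j+h}$ is at most $cq^h(t|R_j^x|)^{1/2}+ct^{1/2}$. By Lemma \ref{l:tail}, $\E w_jw_{j+h}\le c(tq^h+t^{3/2}\ell)$. So for intervals $I\subset[1,L]$,
\begin{equation}\label{block}
\E\min\Big(1,t\Big|\sum_{j\in I}R_j^x\Big|\Big)^2\le c|I|t,
\end{equation}
and the same holds for the stationary chain. Now $2\Re(1-\E e^{i\xi X})=\|e^{i\xi X}-1\|_{L^2}^2$. The triangle inequality in $L^2$ therefore gives
\[
\Re F_k(x)=\Re a_{k-k_+}+O(\sqrt\delta\,\ell t).
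\]
For $j\le\lceil\delta\ell\rceil$, \eqref{block} gives $\Re a_j=1+O(\delta\ell t)$. For $\delta\ell\le j\le L$, \eqref{inc} and \eqref{D} give $a_{j+1}-a_j-\psi=O(t^\theta q^j+Lt^{2\theta})$, with $q$ independent of $\theta\in[1/2,1)$. This is $o(t)$ for $\theta$ close to $1$. Since $\Re\psi=O(t)$, the first two relations follow again.

In both cases the third relation follows from \eqref{ratio}, \eqref{psi} and Lemma \ref{l:rough}.
\end{proof}

To account for the time needed to come back, we use the following consequence of (H2).

\begin{lemma}\label{l:spread}
Let $\beta'<\beta$. The total variation distance between the laws of $\Pi_nx+w$ and $\Pi_nx$ tends to $0$, uniformly in $x\ne0$ and $|w|\le e^{\beta'n}|x|$.
\end{lemma}

\begin{proof}
We may take $|x|=1$. By Lemma \ref{l:mat}(b), at an arbitrarily small cost in total variation we may replace $\Pi_n$ by $A\Pi_{n-2N}B$. Here $N$ is fixed, the factors are independent, and $A,B$ have a density in $\mathcal C_c^\infty(GL(d,\R))$.

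Put $x'=\Pi_{n-2N}Bx$. The density of $Bx$ is bounded and has bounded support, so $\P(|x'|<h\|\Pi_{n-2N}\|)\le ch$ for all $h>0$. Hence $|w|/|x'|\to0$ in probability, uniformly. Given $x'$, the distance between the laws of $Ax'+w$ and $Ax'$ is at most $c|w|/|x'|$.
\end{proof}

\begin{lemma}\label{l:fine}
If $\kappa<1$, then $\log\lambda=\psi-\big(\frac1\alpha+\frac1{|\beta|}\big)\ell\,C^2+o(\ell t^{2\kappa})$.
\end{lemma}

\begin{proof}
For $j\le L$ put
\[
Y_j=I+\sum_{k=j+1}^LM_k\cdots M_{j+1},\qquad U_j=\sum_{k=j+1}^LY_kQ_k .
\]
Then $U_0=S_L^0$ and $Z_L=Z_{j-1}+Y_j\Pi_j$. The pair $(Y_j,U_j)$ is independent of the first $j$ steps and has the law of $(I+Z_{L-j},S_{L-j}^0)$. Fix a small $\delta>0$ and let $h=\lceil(1/|\beta|+\delta)\ell\rceil$. Telescoping in \eqref{inc} gives
\[
a_{L+1}-a_L=\E[D_Le_{U_h}]+\sum_{j=1}^hI_j,\qquad I_j=\E[D_L(e_{Y_jQ_j}-1)e_{U_j}].
\]

\emph{The first summand.} By independence it equals
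\[
\E D_L+(\E D_h)(F_{L-h}(0)-1)+\E[(D_L-D_h)(e_{U_h}-1)].
\]
Consider the last expectation. The event $\|Y_h-I\|>1/t$ contributes $O(t^{2\kappa})$, by \eqref{D} and Lemma \ref{l:tail}. On its complement we integrate over the first $h$ steps, using $Z_L-Z_h=(Y_h-I)\Pi_h$. The mean of $\|D_L-D_h\|_t$ is then at most $ct^\kappa t^{-s}\rho(s)^h$ for $0<s<\kappa$. By \eqref{beta} this is $o(t^\kappa)$ if $s$ is small. Since $\E\|e_{U_h}-1\|_t\le c\ell t^\kappa$, Lemma \ref{l:start} yields
\begin{equation}\label{first}
\E[D_Le_{U_h}]=\psi+(L-h-\ell/\alpha)\psi^2+o(\ell t^{2\kappa}).
\end{equation}

\emph{The terms $I_j$.} By \eqref{D} and \eqref{tail}, $\|I_j\|_t\le ct^{2\kappa}$ for all $j$. We claim that $I_j=o(t^{2\kappa})$ uniformly for $\delta\ell\le j\le(1/|\beta|-\delta)\ell$. This range is empty if $\beta=-\infty$. We have
\[
I_j=\E\big[(e_{R_0}-1)\,e_{Z_{j-1}R_0}\,e_{Y_j\Pi_jR_0}(e_{Y_jQ_j}-1)\,e_{U_j}\big].
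\]
Replace $Z_{j-1}$ by $Z_k$, with $k$ fixed. The pair $(Y_j,Q_j)$ is independent of $(R_0,M_1,\dots,M_{j-1})$. So by \eqref{tail} the error is at most
\[
ct^{2\kappa}\,\E\min(1,\|Z_{j-1}-Z_k\|)^\kappa\le cq^kt^{2\kappa}.
\]
The matrices $M_{k+1},\dots,M_{j-1}$ now enter only through $\Pi'=M_{j-1}\cdots M_{k+1}$, in the factor
\[
e_{Y_jM_j(\Pi'x'+w)}-e_{Y_jM_j\Pi'x'},\qquad x'=\Pi_kR_0,\quad w=M_j^{-1}Q_j .
\]
Let $\tau\le2$ be the total variation norm of the difference between the laws of $\Pi'x'+w$ and $\Pi'x'$, given $x'$ and $w$. Averaged over $\Pi'$, the factor has norm at most $c\min(\tau,t\|Y_j\||Q_j|)$. Integrating next over $Y_j$, we obtain
\[
\|I_j\|_t\le cq^kt^{2\kappa}+ct^\kappa\,\E\big[\min(1,t|R_0|)\,|Q_j|^\kappa\tau^{1-\kappa}\big].
\]
Let $\eta>0$. In the last expectation the event $|R_0|<t^{\eta-1}$ contributes $O(t^{\kappa+\eta(1-\kappa)})$. The events $\|\Pi_k^{-1}\|>t^{-\eta}$ and $|w|>t^{-\eta}$ contribute $o(t^\kappa)$, by independence from $R_0$ and dominated convergence. Outside these three events $|w|/|x'|\le t^{1-3\eta}$. This is at most $e^{\beta'(j-1-k)}$ if $\eta$ is small and $\beta'<\beta$ is close to $\beta$. There $\tau\to0$ uniformly, by Lemma \ref{l:spread}. Letting $t\to0$ and then $k\to\infty$ proves the claim.

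At most $3\delta\ell+O(1)$ indices $j\le h$ lie outside the range of the claim. Since $\delta$ is arbitrary, \eqref{first} gives
\[
a_{L+1}-a_L=\psi+(L-\ell/|\beta|-\ell/\alpha)\psi^2+o(\ell t^{2\kappa}).
\]
Divide by $a_L=1+L\psi+o(\ell t^\kappa)$, and use \eqref{ratio} and $\psi=C+o(t^\kappa)$.
\end{proof}

We now turn to the laws $\zeta_n$. Fix a small $t_1>0$. By \eqref{scal} and Lemma \ref{l:gap}, in the algebra $\A_{t_1n^{1/\kappa}}$ we have
\begin{equation}\label{En}
\widehat\zeta_n=e^{C+E_n}+O(q^n),\qquad E_n(\xi)=\big[n(\log\lambda-C)+\log g(x)\big](n^{-1/\kappa}\xi).
\end{equation}
By \eqref{psi} and Lemma \ref{l:rough}, $E_n\to0$ pointwise. This proves the convergence in Theorem \ref{t:lim}, and \eqref{scal} shows that the limit is stable. The rest of that theorem is proved in Section \ref{s:nondeg}, independently of what follows.

\begin{proof}[Proof of Theorem \ref{t:main}]
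\emph{Step 1: the exponent $E_n$.} Define $\eps_n$ and $H_n$ according to the case:
\[
\begin{array}{lll}
\text{(i)}&\eps_n=n^{1-\sigma_1/\kappa}(\log n)^j,&H_n=(-1/\kappa)^j\sum_{\Re s=\sigma_1}n^{-i\Im s/\kappa}\psi_s^{[j]},\\[3pt]
\text{(ii)}&\eps_n=n^{1-\sigma/\kappa},\ \kappa<\sigma<\sigma_0,&H_n=0,\\[3pt]
\text{(a)}&\eps_n=n^{-1}\log n,&H_n=\widehat\Theta e^{-C},\\[3pt]
\text{(c)}&\eps_n=n^{1-2/\kappa},&H_n=\widehat\Theta e^{-C}.
\end{array}
\]
In all cases $n^{-1/\kappa}+n^{-1}=o(\eps_n)$. Combine \eqref{psi} with Lemmas \ref{l:edge} and \ref{l:rough}, and in case (a) with Lemmas \ref{l:start} and \ref{l:fine}. This gives $\|E_n-\eps_nH_n\|_r=o(\eps_n)$ for each fixed $r$. It also gives $\eta>0$ such that, for $1\le r\le t_1n^{1/\kappa}$,
\begin{equation}\label{dom}
\|E_n\|_r\le c\eps_nr^3,\qquad\|H_n\|_r\le cr^3,\qquad\|E_n\|_r\le c+ct_1^\eta r^\kappa .
\end{equation}

\emph{Step 2: low frequencies.} For the Fourier transform $f$ of a measure, write $\|f\|_*$ for the total variation norm of that measure. Let $\chi$ be smooth, supported in the unit ball, and equal to $1$ for $|\xi|\le1/2$. Put $\chi_0=\chi$ and $\chi_k=\chi(2^{-k}\cdot)-\chi(2^{1-k}\cdot)$ for $k\ge1$.

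By (H4) and Theorem \ref{t:lim}, $\Re C<0$ off the origin. By Wiener's lemma, $e^C$ has spectral radius less than one in the algebra of restrictions to the support of $\chi_1$. Using \eqref{scal}, we deduce that for some $c_1>0$
\begin{equation}\label{dyad}
\|\chi_ke^C\|_*\le c\exp(-c_12^{k\kappa}).
\end{equation}
Summing over $k$ shows that $H_ne^C$ is the Fourier transform of a finite measure $\Theta_n$ of total mass zero. In the same way, $\zeta_n'=\zeta+\eps_n\Theta_n$ has a smooth density $p_n$ with $\|\nabla p_n\|_{L^1}\le c$.

For $2^k\le t_1n^{1/\kappa}$, the norm $\|\chi_ke^C(e^{E_n}-1-\eps_nH_n)\|_*$ is at most
\[
c\exp(-c_12^{k\kappa})\Big(\|E_n-\eps_nH_n\|_{2^k}+\|E_n\|_{2^k}^2\exp\|E_n\|_{2^k}\Big).
\]
If $t_1$ is small, the sum over these $k$ is $o(\eps_n)$, by \eqref{dom} and dominated convergence. Let $\omega$ be a finite measure with $\widehat\omega$ supported in $\{|\xi|\le t_1/4\}$, and let $\omega_n$ be its image under multiplication by $n^{-1/\kappa}$. Then \eqref{En} yields
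\begin{equation}\label{low}
\|(\zeta_n-\zeta_n')*\omega_n\|_{\TV}=o(\eps_n).
\end{equation}

\emph{Step 3: convex sets.} Take $\omega$ to be a probability, and $h=cn^{-1/\kappa}$ such that $\omega_n(|x|<h)\ge3/4$. The smoothing inequality \cite[Section 11]{BR} states that
\[
\sup_B|\zeta_n(B)-\zeta_n'(B)|\le c\|(\zeta_n-\zeta_n')*\omega_n\|_{\TV}+c\sup_B|\zeta_n'|\{x:\operatorname{dist}(x,\partial B)\le2h\},
\]
with both suprema over convex Borel sets. Almost every line parallel to a coordinate axis meets $\partial B$ at most twice. So the surface integral of $|p_n|$ over $\partial B$ is at most $\sum_i\|\partial_ip_n\|_{L^1}$. Integrating over the inner and outer parallel sets of $B$, which are convex, bounds the last supremum by $ch$. Hence, for the class of convex sets,
\begin{equation}\label{final}
\sup_{B\in\mathcal K}|\zeta_n(B)-\zeta(B)-\eps_n\Theta_n(B)|=o(\eps_n).
\end{equation}

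\emph{Step 4: Borel sets.} Assume (S), and choose a product of balls $O_1\times O_2$ inside the ball given there. We use splitting, as in \cite{Nu}. Cut time into stretches of length $\lceil\log^2n\rceil+N$. If the chain is in $O$ just before the last $N$ steps of a stretch, toss a coin with a fixed small success probability. On success, draw the final position and the sum over these $N$ steps uniformly from $O_1\times O_2$. On failure, use the residual law.

By Lemma \ref{l:tail}, $\max_{k\le n}|R_k^x|\le n^{3/\kappa}$ outside an event of probability $O(n^{-2})$. From such a point, comparison with the stationary chain shows that the chain is in $O$ after $\lceil\log^2n\rceil$ steps with probability at least $\nu(O)/2$, for large $n$. So there are at least $\sqrt n$ successes with probability $1-O(n^{-2})$. The sums drawn at successes do not affect the rest of the construction. Given everything else, they are i.i.d.\ with the uniform law $U$ on $O_2$.

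Now take $\widehat\omega=\chi(4\,\cdot/t_1)$. Since $\sup_{|\xi|\ge t_1/8}|\widehat U(\xi)|<1$, the spectral radius formula in the corresponding restriction algebra of $L^1(\R^d)$ gives $\|U^{*k}-U^{*k}*\omega\|_{\TV}\le cq^k$. Therefore $\|\zeta_n-\zeta_n*\omega_n\|_{\TV}=O(n^{-2})$. The gradient bound gives $\|\zeta_n'-\zeta_n'*\omega_n\|_{\TV}=O(n^{-1/\kappa})$. With \eqref{low}, this proves \eqref{final} for all Borel sets.

\emph{Step 5: conclusion.} Assertions (ii), (a) and (c) are contained in \eqref{final}. In case (i), homogeneous functions of distinct degrees are linearly independent. So the $\Theta_n$ lie in a compact subset of a finite-dimensional space, and this subset does not contain $0$. Since $\sup_{B\in\mathcal K}|\Theta(B)|$ is a norm, (i) follows.

The upper bound in (b) is (ii). For the lower bound fix $v\in S$ and $\eta\in(0,1)$. Let $\xi=n^{-\eta}zv$ with $1\le z\le2$, and put $t=|\xi|/n$. For $\eps$ small relative to $\eta$, we have $n(\log\lambda-C)(\xi/n)=O(nt^{2-\eps})=o(t)$. So Lemmas \ref{l:rough} and \ref{l:start} give
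\[
|E_n(\xi)|\le ct^{1-\eps},\qquad\Re E_n(\xi)\ge ct\log(1/t).
\]
Also $e^{C(\xi)}=1+O(n^{-\eta/2})$. By \eqref{En}, $\Re(\widehat\zeta_n-\widehat\zeta)(\xi)\ge n^{-1-\eta}$ for large $n$. Average over $z$ with a smooth probability density supported in $[1,2]$, and let $f$ be its Fourier transform. Integration by parts gives
\[
n^{-1-\eta}\le\Big|\int f(n^{-\eta}vx')\,(\zeta_n-\zeta)(dx')\Big|\le\|f'\|_{L^1}\Delta_n,
\]
because half-spaces are convex. This proves (b).
\end{proof}

\section{When the limit measure is nondegenerate}\label{s:nondeg}

Conditions (H1) and (H2) are unchanged when $M$ is transposed. We use this several times.

\begin{lemma}\label{l:const}
Under (H1) and (H2), if $\E|R|^\kappa<\infty$, then $R$ is a.s.\ constant.
\end{lemma}

\begin{proof}
Run \eqref{RDE} with the same coefficients from two independent stationary starting points $R_0,R_0'$. The variables $|R_n-R_n'|^\kappa=|\Pi_n(R_0-R_0')|^\kappa$ are uniformly integrable and tend to $0$ a.s. By Lemma \ref{l:mat}(a) for $M^\top$, their means are at least $c\,\E|R_0-R_0'|^\kappa$. So $R_0=R_0'$ a.s.
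\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:lim}]
The function $\Re u_\kappa$ is even and homogeneous, and it is $T$-invariant by \eqref{us}. So $\Re u_\kappa=-c_2r_\kappa$ with $c_2\ge0$. If $c_2=0$, then $\Re u(y)=O(|y|^{\kappa+\eta})$ for some $\eta>0$, and $\E|R|^\kappa<\infty$. By Lemma \ref{l:const} this contradicts (H3). Thus $c_2>0$, and
\[
\Re C(\xi)=-c_2\,\E f(\xi Z),\qquad f(y)=r_\kappa(y+\xi)-r_\kappa(y).
\]
The integral formula for $r_\kappa$ shows that $f$ is globally H\"older of order $\kappa/2$ if $\kappa\le1$, and Lipschitz if $\kappa>1$. Hence $\E f(\xi Z_n)=\E f(\xi Z)+O(q^n)$.

The matrix $Z_{n+1}$ has the law of $(I+Z_n)M$ with independent factors, and $Tr_\kappa=r_\kappa$. Therefore $\E r_\kappa(\xi Z_{n+1})-\E r_\kappa(\xi Z_n)=\E f(\xi Z_n)$, and so
\[
\E r_\kappa(\xi Z_n)=n\,\E f(\xi Z)+O(1).
\]
If $\Re C(\xi)=0$, Fatou's lemma gives $\E|\xi Z|^\kappa<\infty$. But $(\xi+\xi Z)^\top$ has the stationary law for the pair $(M^\top,\xi^\top)$. By Lemma \ref{l:const} it is a constant $y^\top$, and $y=\xi+yM$ a.s.

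Conversely, if $y=\xi+yM$ a.s., uniqueness of the stationary law gives $\xi+\xi Z=y$. Then $\E f(\xi Z)=r_\kappa(y)-Tr_\kappa(y)=0$. Finally, (H2) excludes $yM=y$ a.s.\ for $y\ne0$. So a nonzero $\xi$ of this form exists exactly when (H4) fails.
\end{proof}

\begin{remark}\label{counter}
Condition (H4) does not follow from the assumptions of \cite{DMMZ}. Let $N_1,N_2,N_3$ be independent standard normal variables, $A=0.1N_1$, $B=0.55N_2$, and
\[
M=\begin{pmatrix}A&B\\2&0\end{pmatrix},\qquad Q=\begin{pmatrix}N_3\\0\end{pmatrix},\qquad\text{so that}\quad
\Pi_2=\begin{pmatrix}A_2A_1+2B_2&A_2B_1\\2A_1&2B_1\end{pmatrix}.
\]
The density of $\Pi_2$ is positive and continuous off a hyperplane. This gives (H2), and (A4) for both $M$ and $M^\top$. Condition (H3) is clear. Condition (A7) holds for large $\kappa_0$, because $M$ is twice an orthogonal matrix at $(A,B)=(0,2)$. From $\E|A|+2\E|B|<1$ we get $\rho(1)<1$, and from $4\E B^2>1$ we get $\rho(2)>1$. So $\beta<0$ and $1<\kappa<2$.

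For $\xi=(-2,1)$, however, the sum telescopes: $\xi S_n^x=(2,0)(x-R_n^x)$. The stable limit is therefore carried by a line. The nondegeneracy argument in \cite{DMMZ} applies Kesten's theorem to the pair $(M^\top,\xi^\top)$, which here has a fixed point. Conditioning on $|B|>\eps$ for a small $\eps$ makes all moments of $\|M^{-1}\|$ finite. So (H4) must also be added to part 4 of Theorem 1.1 in the arXiv version of \cite{GGL}.
\end{remark}

\end{document}
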